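\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Dom}{\mathcal D(\mathcal E)}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathsf X}
\newcommand{\BM}{\mathsf B}
\newcommand{\err}{\mathsf e}
\newcommand{\sine}{\mathsf{sine}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Sharp curvature of Dyson Brownian motion]{The Sharp Bakry--\'Emery Estimate for Infinite Dyson Brownian Motion}
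\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dyson Brownian motion, log-gas, Ricci curvature bound, homogenisation}

\begin{abstract}
Suzuki proved the gradient estimate $\Gamma(T_tu)\le T_t\Gamma(u)$ for the infinite Dyson Brownian motion with symmetrising measure $\sine_\beta$. For every $\beta>0$, we find the asymptotically optimal constant in this estimate when the gradient on the left is measured in a window $[-r,r]$. It is given by the norm of the Poisson semigroup $e^{-\pi\beta t|D|}$ compressed to the window. Thus a large window has positive curvature $(1+o(1))\pi\beta\lambda_1/(2r)$, where $\lambda_1$ is the first Dirichlet eigenvalue of $|D|$ on $(-1,1)$. For a fixed window the constant decays like the number of particles in it divided by $\pi^2\beta t$. It follows that the global bound $K=0$ is optimal for every $\beta>0$. We also prove a commutation formula $\nabla T_t\approx e^{-\pi\beta t|D|/2}\,T_t\nabla$ on the whole domain of the Dirichlet form, with a relative error of exact order $1/t$.
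\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph{Infinite Dyson Brownian motion}
Fix $\beta>0$. Let $\mu=\sine_\beta$ be the bulk point process of the $\beta$-ensembles \cite{KS09,VV09}, normalised to have intensity one. It is a probability measure on the configuration space $\Upsilon$ over $\R$, and it is the equilibrium law of the formal system
\[
\dd X^i_t=\dd \BM^i_t+\frac\beta2\sum_{j\ne i}\frac{\dd t}{X^i_t-X^j_t}.
\]
Suzuki \cite{Suz25} constructed, for every $\beta>0$, a Dirichlet form
\[
\E(u)=\frac12\int_\Upsilon\Gamma(u)\dd\mu,\qquad \Gamma(u)(\gamma)=\sum_{x\in\gamma}|\nabla_xu(\gamma)|^2,
\]
where $\nabla_x$ differentiates in the position of the particle $x$. For $\beta=1,2,4$ its semigroup $T_t$ is known to be that of the unlabelled solution. This article studies $T_t$ for all $\beta>0$.

\paragraph{Bakry--\'Emery curvature bound}
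The condition $\BE(K,\infty)$ of \cite{BE85} reads $\Gamma(T_tu)\le e^{-2Kt}T_t\Gamma(u)$. The main theorem of \cite{Suz25} is $\BE(0,\infty)$:
\begin{equation}\label{BE}
\Gamma(T_tu)\le T_t\Gamma(u),\qquad u\in\Dom,\quad t\ge0 .
\end{equation}
It is shown there that $K=0$ is optimal for $\beta=2$, and the same is conjectured for the other values of $\beta$.

The estimate \eqref{BE} contains no decay in $t$ and no dependence on $\beta$. A formal computation shows what it misses. The derivative of the drift acts on a vector $v$ by $\frac\beta2\sum_y\frac{v(y)-v(x)}{(x-y)^2}$. If the sum is replaced by an integral, this becomes $-c|D|v$, where
\[
c:=\frac{\pi\beta}2,\qquad |D|:=\sqrt{-\partial_x^2}.
\]
So the curvature should be the operator $c|D|$, and $K=0$ should be only the bottom of its spectrum. We prove this in two sharp forms.

\paragraph{Main results}
Let $B_r=[-r,r]$ and $\Gamma_r(u)=\sum_{x\in\gamma\cap B_r}|\nabla_xu|^2$. Define $\Lambda_{r,t}$ as the $\mu$-a.e.\ smallest non-negative function on $\Upsilon$ such that
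\begin{equation}\label{Lambda}
\Gamma_r(T_tu)\le\Lambda_{r,t}\;T_t\Gamma(u)\quad\mu\text{-a.e.}\qquad\text{for every }u\in\Dom .
\end{equation}
To keep the number of null sets countable, we let the indices $r,t$ of $\Lambda_{r,t}$ be positive rationals. In this notation, \eqref{BE} says that $\Lambda_{r,t}\le1$ for all $r,t$.

Let $P_\eta(x)=\frac1\pi\frac{\eta}{x^2+\eta^2}$ be the kernel of $e^{-\eta|D|}$. Let $\lambda(s)$ be the norm of the operator with kernel $P_1(x-y)$ on $L^2(-s,s)$. Then $\lambda(s)\sim2s/\pi$ as $s\to0$ and $1-\lambda(s)\sim\lambda_1/s$ as $s\to\infty$, where
\[
\lambda_1:=\inf\bigl\{\langle g,|D|g\rangle:\ g\in C_c^\infty((-1,1)),\ \|g\|_{L^2}=1\bigr\}=1.1577\ldots
\]
(see Lem.~\ref{l:lambda}, and \cite{KKMS10} for the numerical value).

\begin{thm}[Optimal gradient estimate]\label{t:A}
Let $\beta>0$.
\begin{enumerate}[label=\rm(\alph*)]
\item For $\mu$-a.e.\ $\gamma$ and every $\delta>0$, as $t\to\infty$ and uniformly in $r>0$,
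\[
\Lambda_{r,t}(\gamma)=\bigl(1+O(t^{-1+\delta})\bigr)\,\frac{\gamma(B_r)}{2r}\,\lambda\Bigl(\frac r{\pi\beta t}\Bigr).
\]
In particular, $t\Lambda_{r,t}(\gamma)\to\gamma(B_r)/(\pi^2\beta)$ for fixed $r$.
\item Let $r\to\infty$ and $t=t(r)>0$ with $t/r\to0$; the time may be fixed or tend to zero. Then
\[
-\frac r{2t}\log\Lambda_{r,t}\longrightarrow\frac{\pi\beta\lambda_1}2\qquad\text{in $\mu$-probability}.
\]
\item $\sup_r\Lambda_{r,t}=1$ $\mu$-a.e.\ for every $t$. In particular, $\BE(K,\infty)$ holds if and only if $K\le0$.
\end{enumerate}
\end{thm}

Part (b) says that the factor $1$ in \eqref{BE} improves on $B_r$ to $e^{-2K_rt}$ with $K_r=(1+o(1))\pi\beta\lambda_1/(2r)$, and to nothing better. Parts (a) and (b) together cover all times: as $r\to\infty$, for any choice of $t(r)$, both $\Lambda_{r,t}/\lambda$ and $(1-\Lambda_{r,t})/(1-\lambda)$ tend to $1$ in probability, where $\lambda=\lambda(r/\pi\beta t)$.

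The second result concerns the gradient itself. It is the counterpart of the Ornstein--Uhlenbeck identity $\nabla T_t=e^{-Kt}T_t\nabla$, with $c|D|$ in place of $K$. Put $I_a=[a,a+1)$ for $a\in\Z$. For a function $\err(\gamma,x)$ of a configuration and one of its points, set
\[
[\![\err]\!]_q:=\sup_{a\in\Z}\Bigl\|\max_{x\in\gamma\cap I_a}|\err(\gamma,x)|\Bigr\|_{L^q(\mu)}.
\]
Below, $T_t$ acts on the configuration whose points are called $y$, while $x$ is held fixed.

\begin{thm}[Commutation formula]\label{t:B}
Let $\beta>0$, $1<p<\infty$ and $t\ge1$. There is a function $\err_t\ge0$ with $[\![\err_t]\!]_q\le C_{\beta,p,q}/t$ for every $q<\infty$, such that for every $u\in\Dom$, $\mu$-a.e.\ $\gamma$ and every $x\in\gamma$,
\begin{equation}\label{comm}
\Bigl|\nabla_xT_tu-T_t\Bigl(\sum_yP_{ct}(x-y)\nabla_yu\Bigr)\Bigr|\le\err_t(\gamma,x)\Bigl(T_t\sum_yP_{ct}(x-y)|\nabla_yu|^p\Bigr)^{1/p}.
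\end{equation}
The rate is optimal: any functions $\err_t$ satisfying \eqref{comm} have $\liminf_{t\to\infty}t[\![\err_t]\!]_1>0$.
\end{thm}

\paragraph{Functional inequalities}
The proof yields further refinements of \eqref{BE}.

\begin{cor}\label{c:C}
Let $\beta>0$ and $u\in\Dom$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\sum_x\Phi(\nabla_xT_tu)\le T_t\sum_y\Phi(\nabla_yu)$ for every $t>0$ and every convex $\Phi\ge0$ with $\Phi(0)=0$.
\item For $t\ge1$, $|\nabla_xT_tu|^2\le(1+\err'_t)\,T_t\sum_yP_{ct}(x-y)|\nabla_yu|^2$, where $[\![\err'_t]\!]_q\le C_{\beta,q}/t$.
\item If $r,t\ge1$ and $\nabla_yu=0$ for $|y|>r$, then $\Gamma(T_tu)\le\Lambda'_{r,t}\,T_t\Gamma(u)$, where $\|\Lambda'_{r,t}\|_{L^q(\mu)}\le C_{\beta,q}\,r/t$.
\end{enumerate}
Here $q<\infty$ is arbitrary, and $\err'_t$ and $\Lambda'_{r,t}$ do not depend on $u$.
\end{cor}

\subsection*{Comparison with literature}
After \cite{Suz25}, the bound $K=0$ was strengthened to an $\mathsf{RCD}$ condition and a Wasserstein gradient flow statement for $\beta=2$ \cite{Suz25b}. The finite-particle estimate is studied in \cite{ST25}, and ergodicity for every $\beta$ is proved in \cite{AS26}. The optimality of $K=0$ for $\beta=2$ rests on the absence of a spectral gap \cite{Suz24}. We know of no earlier result that identifies the optimal constant in \eqref{Lambda} or proves a commutation formula in infinite volume, even for $\beta=2$. The operator $|D|$ already appears in Spohn's study of density fluctuations \cite{Spo87}.

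Representing a gradient by a random walk goes back to Helffer and Sj\"ostrand \cite{HS94}, and was used for log-gases in \cite{EY15}. For finitely many particles, homogenisation of this walk is an established tool in the proof of universality \cite{BEYY16,LSY19,Bou22,LX25}. The closest work is that of Bourgade \cite{Bou22}, who obtained errors that are optimal up to subpolynomial factors in the matrix size. We use his observation that the singularities cancel when the tangent flow is tested against $1/(y-z)$, and his characteristics. The local law that we need comes from the method of \cite{BMP22}; for $\sine_\beta$ see also \cite{BH26,BSZ26}.

In infinite volume no loss in the number of particles can be afforded, and for $\beta<1$ the particles collide. Three steps deal with this and give the exact order $1/t$. We read Bourgade's equation multiplicatively, which gives a heat kernel bound with all moments. We use time reversal to show that the error at time $2t$ is essentially the square of the error at time $t$. Finally, an integration by parts in the manner of Bismut \cite{Bis84} removes the remaining logarithm.

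\subsection*{Outlook for further study}
We prove Thm.~\ref{t:A}(b) only in probability. We do not identify the second-order term in Thm.~\ref{t:A}(a), and we do not treat the soft edge.

\subsection*{Outline of the article}
Section~\ref{s:pre} collects the preliminaries. Section~\ref{s:fin} sets up the tangent flow of conditioned systems, and Section~\ref{s:hom} homogenises it. Section~\ref{s:inf} passes to infinite volume and proves the main results. The Appendix contains the proof of the local law.

\section{Notation and Preliminaries}\label{s:pre}

\subsection{Notation}
Unless stated otherwise, constants depend only on $\beta$ and on the exponents $p,q$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, $|v|$ for the $\ell^2$ norm of a vector and $\|A\|$ for the $\ell^2$ operator norm of a matrix. The letters $a,b,l$ denote integers. Empty maxima are zero. We use the following bounds without comment, the last for $\eta\ge1$:
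\[
|\partial_xP_\eta|,\ |\partial_\eta P_\eta|\le\frac{P_\eta}\eta,\qquad P_\eta(x/2)\le4P_\eta(x),\qquad\sum_lP_\eta(a-l)P_\eta(l-b)\le CP_\eta(a-b).
\]
In particular, a bounded shift of $x$ changes $P_\eta(x)$ by a factor $1+O(1/\eta)$, and $P_\eta$, $P_{\eta'}$ are comparable when $\eta,\eta'$ are.

\subsection{Dirichlet form}
The measure $\mu$ is simple and translation invariant. It is the weak limit of the circular $\beta$-ensembles scaled to unit mean spacing. We use the DLR equations of \cite[Thm.~1.1]{DHLM21}. They state that for $n\in\mathbb N$ and almost every configuration $\xi$ outside $B_n$, the number $k$ of points in $B_n$ is determined by $\xi$. The conditional law of these points is $\mu_n^\xi\propto e^{-\Psi}\dd x$ on $W=\{-n<x_1<\dots<x_k<n\}$, where
\[
\Psi(x)=-\beta\sum_{i<j}\log(x_j-x_i)-\beta\sum_i\lim_{L\to\infty}\sum_{y\in\xi\cap B_L}\log\Bigl|1-\frac{x_i}y\Bigr|,
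\]
and the limit is finite. Since $\sum_{y\in\xi}y^{-2}<\infty$, the limit of $\sum_{y\in\xi\cap B_L}1/y$ exists, and the second term of $\Psi$ is smooth on $\overline W$. Sums over a configuration are always understood as such symmetric limits.

We recall the construction in \cite[\S\S3--4]{Suz25}. On each fibre, close the form $\frac12\int|\nabla u|^2\dd\mu_n^\xi$ defined on Lipschitz functions. Integrating over $\xi$ gives a form $\E_n(u)=\frac12\int\Gamma_n(u)\dd\mu$, whose semigroup $T_{n,t}$ acts fibre by fibre \cite[Thm.~4.10, Cor.~4.11]{Suz25}. The form $\E$ is the increasing limit of the $\E_n$. By \cite[Prop.~4.21, Cor.~4.22]{Suz25},
\begin{equation}\label{conv}
T_{n,t}\to T_t\ \text{ strongly on }L^2(\mu),\qquad T_{n,t}u\rightharpoonup T_tu\ \text{ in each }\mathcal D(\E_r)\ \text{ for }u\in\Dom .
\end{equation}
The gradient of $u\in\Dom$ belongs to $\HH:=L^2(\mu(\mathrm d\gamma)\gamma(\mathrm dx))$. For $f\in C_c^\infty(\R)$, the linear statistic $f^*=\sum_{x\in\gamma}f(x)$ is in $\Dom$ and $\nabla_xf^*=f'(x)$. This follows by truncation from \cite[Rem.~4.15]{Suz25} and Lem.~\ref{l:stat}(i) below.

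\subsection{Local law}
For $\Im z>0$ put
\[
m(z)=\sum_{x\in\gamma}\frac1{x-z},\qquad\rho_\eta(y)=\sum_{x\in\gamma}P_\eta(x-y)=\frac1\pi\Im m(y+\ii\eta).
\]

\begin{lem}\label{l:loc}
Under $\mu$, $\|m(z)-\ii\pi\|_q\le C_\beta\sqrt q/\Im z$ for all $q\ge1$ and $\Im z>0$. Moreover, $\|\rho_\eta(0)-1\|_2^2=(4\pi^2\beta\eta^2)^{-1}+O(\eta^{-3})$.
\end{lem}

The proof is in the Appendix.

\begin{lem}\label{l:stat}
Under $\mu$, for $\eta\ge1$, $q<\infty$ and every bounded interval $J$:
\begin{enumerate}[label=\rm(\roman*)]
\item $\|\gamma(I_a)\|_q\le C$ and $\|\sup_{I_a}|\rho_\eta-1|\|_q\le C/\eta$;
\item $\|\sum_xP_\eta(x-a)P_\eta(x-b)-P_{2\eta}(a-b)\|_q\le CP_\eta(a-b)/\eta$;
\item $\|\gamma(J)-|J|\|_q\le C\log(2+|J|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\gamma(I_a)\le2\pi\rho_1(a)$ and $|(\log\rho_\eta)'|\le1/\eta$. Apply Lem.~\ref{l:loc}.

(ii) The function $F(w)=P_\eta(w-a)P_\eta(w-b)$ is holomorphic for $|\Im w|<\eta$, and $|F(y+\ii\eta/2)|\le2F(y)$. Cauchy's formula gives
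\[
\sum_xF(x)-\int_\R F=\frac1\pi\Im\int_{\R+\ii\eta/2}F(w)\bigl(m(w)-\ii\pi\bigr)\dd w .
\]
The sum and the integral can be exchanged because $F=O(|w|^{-4})$, while the partial sums of $m$ are $O(1+|w|^2)$ on this line. Now use Lem.~\ref{l:loc} and $\int F=P_{2\eta}(a-b)$.

(iii) We may assume $|J|\ge1$. Write $\int_J(\rho_1-1)=\frac1\pi\Im\int_{J+\ii}(m-\ii\pi)\dd z$. Deform the contour to the other three sides of the rectangle $J+\ii[1,|J|]$. The $L^q$ norm is then at most $C\log(2+|J|)$. Next, $|1_J-P_1*1_J|\le C\min\{(1+d)^{-1},|J|d^{-2}\}$ at distance $d$ from $\partial J$. So (i) gives the same bound for $\gamma(J)-\int_J\rho_1$.
\end{proof}

By (iii) and the Borel--Cantelli lemma, for $\mu$-a.e.\ $\gamma$ and every $\delta>0$,
\begin{equation}\label{disc}
\bigl|\gamma(J)-|J|\bigr|\le C_{\gamma,\delta}(1+r)^\delta\qquad\text{for all $r>0$ and all intervals }J\subset B_r .
\end{equation}

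\subsection{The compressed Poisson semigroup}
The limit in (i) below is classical, see \cite{Wid61}.

\begin{lem}\label{l:lambda}
\begin{enumerate}[label=\rm(\roman*)]
\item $\lambda(s)\sim2s/\pi$ as $s\to0$, and $s(1-\lambda(s))\uparrow\lambda_1$ as $s\uparrow\infty$. Also, $\log\lambda$ is a $1$-Lipschitz function of $\log s$.
\item If $|\gamma(J)-|J||\le A$ for all intervals $J\subset B_r$, then
\[
\bigl\|(P_\eta(x-y))_{x,y\in\gamma\cap B_r}\bigr\|=e^{O((1+A)/\eta)}\,\frac{\gamma(B_r)}{2r}\,\lambda(r/\eta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Norms of non-negative kernels are monotone in the kernel, and $\lambda(r/\eta)$ is the norm of $P_\eta$ on $L^2(B_r)$. This gives the first and last claims of (i). Next, $s(1-\lambda(s))$ is the minimum of $\int s(1-e^{-|\omega|/s})|\hat g(\omega)|^2\dd\omega$ over unit vectors $g\in L^2(-1,1)$. The symbols increase to $|\omega|$, so the minimisers are precompact in $L^2$ as $s\to\infty$. The limit is therefore the minimum of $\langle g,|D|g\rangle$ over unit vectors supported in $[-1,1]$. By dilation and mollification, this equals $\lambda_1$.

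For (ii), let $x_1<\dots<x_N$ be the points in $B_r$, and cut $B_r$ into $N$ equal intervals $J_1,\dots,J_N$. Then $|x_i-y|\le2A+1$ for $y\in J_i$. The norm of the matrix is $N/2r$ times the norm of the kernel that equals $P_\eta(x_i-x_j)$ on $J_i\times J_j$. This kernel is within a factor $e^{(4A+2)/\eta}$ of $P_\eta(y-y')$.
\end{proof}

\section{Tangent flow of conditioned particle systems}\label{s:fin}

\subsection{A non-colliding approximation}
Fix $n$ and $\xi$ with $k\ge1$; if $k=0$, nothing moves. Let $d_0=x_1+n$, $d_j=x_{j+1}-x_j$ and $d_k=n-x_k$ be the gaps. For $\e>0$ put
\[
\Psi_\e=\Psi+\e\sum_{j=0}^kd_j^{-1},\qquad\dd X_s=\dd\BM_s-\tfrac12\nabla\Psi_\e(X_s)\dd s .
\]
Let $d=\min_jd_j$. We have $\partial_j\sum_ld_l^{-1}=d_j^{-2}-d_{j-1}^{-2}$, and some gap is at least $2n/(k+1)$. Hence $|\nabla\Psi_\e|\ge C^{-1}d^{-2}-C$ and $\Delta\Psi_\e\le Cd^{-3}$, with $C$ depending on $n,\xi,\e$. So $\Delta\Psi_\e-|\nabla\Psi_\e|^2$ is bounded above, and $\Psi_\e$ is a Lyapunov function. The diffusion therefore never leaves $W$. It is reversible for the probability measure $w_\e\mu_n^\xi\propto e^{-\Psi_\e}\dd x$. Let $T_t^\e$ be its semigroup.

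The \emph{tangent flow} $U_{s,t}(i,j)=\partial X_t^j/\partial X_s^i$ solves $\partial_tU_{s,t}=-\frac12U_{s,t}\nabla^2\Psi_\e(X_t)$ with $U_{s,s}=\mathrm{Id}$. For a row vector $v$, the vector $v_s=vU_{0,s}$ thus satisfies
\begin{equation}\label{ode}
\dot v_j=\sum_{l\ne j}\kappa_{jl}(v_l-v_j)-\kappa_jv_j,
\end{equation}
where, at the point $x=X_s$,
\[
\kappa_{jl}=\frac{\beta/2}{(x_j-x_l)^2}+\frac{\e1_{\{|j-l|=1\}}}{|x_j-x_l|^3},\qquad\kappa_j=\sum_{y\in\xi}\frac{\beta/2}{(x_j-y)^2}+\frac{\e1_{\{j=1\}}}{d_0^3}+\frac{\e1_{\{j=k\}}}{d_k^3}.
\]
Hence $U_{s,t}$ is non-negative with row and column sums at most one, and $\|U_{s,t}\|\le1$. Also $U_{0,2t}=U_{0,t}U_{t,2t}$. Since $\nabla^2\Psi_\e$ is symmetric, reversing the path in time transposes its tangent flow. Since $\Psi_\e$ is convex, $X_t$ is $1$-Lipschitz in $X_0$. Dominated convergence then gives, for $u\in C^1(W)$ with bounded gradient,
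\begin{equation}\label{hs}
\nabla T^\e_tu(X_0)=\EE[U_{0,t}\nabla u(X_t)\mid X_0].
\end{equation}

Now sample $\xi$ as the exterior of $B_n$ under $\mu$, take $\e=\e_n(\xi)$, and run $X$ in equilibrium. Let $\X_s=\X^n_s$ be the union of $X_s$ and the frozen points $\xi$. This is a stationary reversible process in $\Upsilon$. We index $U_{s,t}(x,y)$ by the positions $x\in\X_s$ and $y\in\X_t$, and set it to zero if either point is frozen.

\begin{lem}\label{l:appr}
Fix $t>0$. There are measurable $\e_n(\xi)\in(0,1/n]$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item the law of $\X^n_s$ has a $\mu$-density that is at most $2$ and tends to $1$ in $L^1(\mu)$;
\item $\EE\sum_{j=1}^{k-1}\e_nd_j^{-2}\le1/n$;
\item for $F,G\in L^2(\mu)$, $h\in\HH$ and $u\in\Dom$, as $n\to\infty$,
\begin{gather*}
\EE[F(\X_0)G(\X_t)]\to\langle F,T_tG\rangle,\\
\EE\sum_{x,y}h(\X_0,x)U_{0,t}(x,y)\nabla_yu(\X_t)\to\langle h,\nabla T_tu\rangle_\HH .
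\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
First fix $n,\xi$ and let $\e\to0$. Then $w_\e\to1$ pointwise, and $w_\e\le2$ for small $\e$. We have $\e d_j^{-2}e^{-\e/d_j}\le1/d_j$, which is $\mu_n^\xi$-integrable for $1\le j\le k-1$ because $\beta>0$. So $\int\sum_{j=1}^{k-1}\e d_j^{-2}w_\e\dd\mu_n^\xi\to0$.

Let $u$ be Lipschitz on $W$ and $\alpha>0$. The resolvents $g_\e=\int_0^\infty e^{-\alpha s}T_s^\e u\dd s$ are bounded and Lipschitz, uniformly in $\e$. They satisfy
\[
\int\bigl(\alpha g_\e\varphi+\tfrac12\nabla g_\e\cdot\nabla\varphi-u\varphi\bigr)w_\e\dd\mu_n^\xi=0
\]
for compactly supported Lipschitz $\varphi$. A cut-off extends this to all Lipschitz $\varphi$, since $w_\e$ vanishes continuously on $\partial W$. Any uniform limit point of $g_\e$ is Lipschitz and satisfies the same identity without $w_\e$. It is therefore the resolvent of the fibre form. Hence the spectral measures of $u$ converge. By polarisation and equicontinuity, $T_t^\e u\to T_{n,t}u$ uniformly, and the gradients converge weakly-$*$.

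By \eqref{hs}, the limits in (iii) thus hold on the fibre for smooth data, with $T_{n,t}$ in place of $T_t$. They extend to all data, because the left-hand sides are bounded by $2\|F\|\|G\|$ and $2\|h\|\|\nabla u\|$.

Let $\e_{n,l}(\xi)$ be the largest $2^{-i}\le1/l$ for which $w_\e\le2$ and $\int\sum_{j=1}^{k-1}\e d_j^{-2}w_\e\dd\mu_n^\xi\le1/l$. Let $l\to\infty$, using dominated convergence in $\xi$. Then let $n\to\infty$, using \eqref{conv} and $\E_n(T_{n,t}u)\le\E(u)$. This gives (i) and (iii) as iterated limits. The spaces are separable and the bilinear forms are uniformly bounded, so a diagonal choice $l=l(n)\ge n$ works.
\end{proof}

\subsection{Dissipation}
Extend $v_s=vU_{0,s}$ by zero to the frozen points. From \eqref{ode},
\begin{equation}\label{diss}
\frac{\mathrm d}{\mathrm ds}|v_s|^2\le-\frac\beta2Q_s,\qquad Q_s:=\sum_{y\ne y'\in\X_s}\frac{(v_s(y)-v_s(y'))^2}{(y-y')^2}.
\end{equation}
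Since $P_\ell(y)\le\ell/(\pi y^2)$, for every $\ell>0$ we also have
\begin{equation}\label{poin}
\frac12\sum_{y,y'\in\X_s}P_\ell(y-y')\bigl(v_s(y)-v_s(y')\bigr)^2\le\frac\ell{2\pi}Q_s .
\end{equation}

\subsection{It\^o formula and integration by parts}
Let $f[x,y,y]=\frac{f(x)-f(y)-f'(y)(x-y)}{(x-y)^2}$, with $f[y,y,y]=f''(y)/2$. Put
\[
\LL f(y)=\frac{2-\beta}4f''(y)+\frac\beta2\sum_{x\in\X_s}f[x,y,y].
\]
The sum includes the frozen points.

\begin{lem}\label{l:ito}
Let $f(s,y)$ be smooth on $[0,t]\times\R$ with bounded derivatives, and suppose that $\omega_n:=\sup_{s,\,|y|\ge n-1}(|f|+|f'|)\to0$. Then
\[
\mathrm d\sum_yv_s(y)f(s,y)=\sum_yv_s(y)\bigl(\partial_sf+\LL f+R\bigr)(y)\dd s+\sum_yv_s(y)f'(s,y)\dd\BM^y_s,
\]
where $\BM^y$ drives the particle at $y$, and
\begin{equation}\label{R}
|R(x_j)|\le\omega_n\kappa_j+C_f\,\e\bigl(1+1_{\{j>1\}}d_{j-1}^{-2}+1_{\{j<k\}}d_j^{-2}\bigr).
\end{equation}
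If $v\ge0$ has total mass at most one, then $\EE\int_0^t\sum_yv_s(y)|R(y)|\dd s\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Apply It\^o's formula and \eqref{ode}, using $\kappa_{jl}=\kappa_{lj}$. A moving particle $x_l$ contributes to the coefficient of $v_j$ the term
\[
\frac\beta2\Bigl(\frac{f'(x_j)}{x_j-x_l}+\frac{f(x_l)-f(x_j)}{(x_l-x_j)^2}\Bigr)=\frac\beta2f[x_l,x_j,x_j].
\]
A frozen point $y$ contributes $\frac\beta2f[y,x_j,x_j]-\frac\beta2f(y)/(y-x_j)^2$. The penalty on an adjacent interior gap $d$ contributes at most $\frac32\e d^{-2}\|f'\|_\infty$ in absolute value. The penalty on an adjacent boundary gap $d$ contributes at most $\omega_n\e d^{-3}$ if $d\le1$, and at most $C_f\e$ otherwise. This proves \eqref{R}. The last claim follows from Lem.~\ref{l:appr}(ii) and $\int_0^t\sum_j\kappa_jv_j\dd s\le1$, since this integral is the mass lost in \eqref{ode}.
\end{proof}

\begin{lem}\label{l:bis}
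For a bounded adapted $\R^k$-valued process $h$ and $q\ge2$,
\[
\Bigl\|\EE\Bigl[\int_0^th_s\cdot\mathrm d\BM_s\Bigm|\X_0,\X_{2t}\Bigr]\Bigr\|_q\le\frac C{\sqrt t}\int_0^t\bigl\||h_s|\bigr\|_q\dd s .
\]
\end{lem}

\begin{proof}
Let $F\in C_c^\infty(W)$. Apply It\^o's formula to $T^\e_{2t-s}F(X_s)$ and use \eqref{hs}. For every bounded adapted $\tilde h$ this gives
\[
\EE\Bigl[F(X_{2t})\int_0^{2t}\tilde h_s\cdot\mathrm d\BM_s\Bigm|\X_0\Bigr]=\EE\Bigl[\int_0^{2t}\tilde h_sU_{s,2t}\dd s\cdot\nabla F(X_{2t})\Bigm|\X_0\Bigr].
\]
For $s\in[t,2t]$ put $h'_s=t^{-1}\bigl(\int_0^th_\tau U_{\tau,t}\dd\tau\bigr)U_{t,s}$. Then $\int_t^{2t}h'_sU_{s,2t}\dd s=\int_0^th_sU_{s,2t}\dd s$. So $\int_0^th\cdot\mathrm d\BM$ and $\int_t^{2t}h'\cdot\mathrm d\BM$ have the same conditional expectation given $(\X_0,\X_{2t})$. Since $\int_t^{2t}|h'_s|^2\dd s\le t^{-1}(\int_0^t|h_s|\dd s)^2$, the Burkholder--Davis--Gundy inequality concludes the proof.
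\end{proof}

\section{Homogenisation of the tangent flow}\label{s:hom}

This section uses only parts (i) and (ii) of Lem.~\ref{l:appr}, so no constant depends on the time fixed there. For random variables $Y=Y^n$ and a number $A>0$, write $Y\preceq A$, or $Y=O_*(A)$, if
\[
\limsup_{n\to\infty}\|Y^n\|_q\le C_{\beta,q}A\qquad\text{for every }q<\infty .
\]
Parameters such as $t,a,b,\eta$ are fixed before $n\to\infty$, and $C_{\beta,q}$ does not depend on them. Such bounds can be added and multiplied. They can also be integrated over a bounded time interval, by Minkowski's inequality and Fatou's lemma, because our integrands are bounded in $L^q$ uniformly in $n$ and in time. By Lem.~\ref{l:appr}(i), the upper bounds in Lem.~\ref{l:loc} and Lem.~\ref{l:stat} apply to each $\X_s$.

Fix $a$. Let $x$ be any $\sigma(\X_0)$-measurable choice of a point of $\X_0\cap I_a$. All statements about $x$ are made on the event that such a point exists. A bound $Y(x)\preceq A$ that is valid for all choices implies
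\begin{equation}\label{max}
\max_{x\in\X_0\cap I_a}|Y(x)|\preceq A .
\end{equation}
Indeed, if $x^*$ maximises $\EE[|Y(x)|^q\mid\X_0]$, then $\EE\max_x|Y(x)|^q\le\|\X_0(I_a)\|_2\|Y(x^*)\|_{2q}^q$. We write
\[
v_s=U_{0,s}(x,\cdot),\qquad\bar v_s(z,\eta)=\sum_yv_s(y)P_\eta(y-z).
\]

\subsection{Heat kernel bound}

\begin{lem}\label{l:hk}
Let $t\ge0$, $\eta\ge1$ and $A=P_{\eta+ct}(a-b)$. Then:
\begin{enumerate}[label=\rm(\roman*)]
\item $\sup_{z\in I_b}|\bar v_t(z,\eta)-A|\preceq\eta^{-1/2}A$;
\item $\max_{y\in\X_t\cap I_b}v_t(y)\preceq P_{1+t}(a-b)$;
\item $\bar v_t(b,\eta)=A+M+O_*(A/\eta)$, where $M=\int_0^t\sum_yv_s(y)P'_{\eta+c(t-s)}(y-b)\dd\BM_s^y$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta_s=\eta+c(t-s)$, $z_s=b+\ii\eta_s$ and $f(s,y)=P_{\eta_s}(y-b)=\frac1\pi\Im\frac1{y-z_s}$. The second divided difference of $1/(y-z)$ is $(x-z)^{-1}(y-z)^{-2}$. As $c=\pi\beta/2$, we get
\[
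(\partial_s+\LL)\frac1{y-z_s}=\frac{2-\beta}{2(y-z_s)^3}+\frac\beta2\,\frac{m(z_s)-\ii\pi}{(y-z_s)^2},
\]
where $m$ is evaluated at $\X_s$. Since $|y-z_s|^{-2}=\pi f/\eta_s$, it follows that
\[
|f'|\le\frac f{\eta_s},\qquad|(\partial_s+\LL)f|\le\theta_sf,\qquad\theta_s:=\frac{|2-\beta|}{2\eta_s^2}+\frac{\beta|m(z_s)-\ii\pi|}{2\eta_s}.
\]
By Lem.~\ref{l:loc}, $\|\theta_s\|_q\le C_\beta\sqrt q\,\eta_s^{-2}$.

Let $Y_s=\sum_yv_s(y)f(s,y)$. For large $n$ the point $x$ is not frozen, so $0<Y_s\le1$. By Lem.~\ref{l:ito} and the positivity of $v_s$,
\[
\mathrm dY_s=Y_s(\alpha_s\dd s+\mathrm dN_s)+\bar R_s\dd s,\qquad|\alpha_s|\le\theta_s,\qquad\mathrm d\langle N\rangle_s\le\eta_s^{-2}\dd s .
\]
Here $N$ is a continuous martingale and $\EE\int_0^t|\bar R_s|\dd s\to0$. Put $Z_s=\exp(\int_0^s\alpha+N_s-\frac12\langle N\rangle_s)$. Since $\int_0^t\eta_s^{-2}\dd s\le1/(c\eta)$, we have $\|\sup_s|\log Z_s|\|_q\le C_\beta\sqrt{q/\eta}$ for all $q$. Expanding the exponential gives $\sup_s|Z_s-1|\preceq\eta^{-1/2}$.

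Now $Y_s=Z_s(Y_0+\int_0^sZ^{-1}\bar R)$. So $Y_s-Z_sY_0\to0$ in probability, and hence in every $L^q$. Also $Y_0=A(1+O(1/\eta))$. This proves (i) and shows that $Y_s\preceq A$.

Part (ii) follows from $v_t(y)\le2\pi\bar v_t(b,1)$. For (iii), write $Y_t-Y_0=\int_0^t\alpha_sY_s\dd s+M+\int_0^t\bar R_s\dd s$. The first term is $O_*(A/\eta)$. The last tends to zero in $L^1$. It is bounded in every $L^q$, because the other terms are, so it tends to zero in every $L^q$.
\end{proof}

Since $\pi LP_L\le1$ everywhere and $\pi LP_L\le\frac12$ outside $B_L$, part (i) gives, for $L\ge1$,
\begin{equation}\label{tail}
\sum_{|y-a|>L}v_s(y)\le2\bigl(1-\pi L\,\bar v_s(a,L)\bigr)\preceq\frac sL+L^{-1/2}.
\end{equation}
Consider a sum over $y\in\X_s$ whose terms are bounded by a fixed multiple of $v_s(y)+P_\eta(y-a)$. By \eqref{tail} and Lem.~\ref{l:stat}(i), its tails are negligible as $n\to\infty$. So it can be estimated with $\preceq$ interval by interval. All sums estimated in this way below are of this kind. For example,
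\begin{equation}\label{l2}
|v_s|^2\preceq\sum_lP_{1+s}(a-l)^2\le\frac C{1+s}.
\end{equation}

\subsection{A first error estimate}

\begin{lem}\label{l:first}
For $t\ge\max\{1,1/c\}$, $\sum_{y\in\X_t}|v_t(y)-P_{ct}(y-a)|^2\preceq t^{-5/4}$.
\end{lem}

\begin{proof}
Put $\ell=t^{1/2}$ and $\tau=t^{3/4}/2$, and let $s\in[t-\tau,t]$. By \eqref{diss} and \eqref{poin},
\[
|v_t|^2\le|v_s|^2\le\sum_yv_s(y)\bar v_s(y,\ell)+\sum_yv_s(y)^2(1-\rho_\ell(y))_++\frac\ell{2\pi}Q_s .
\]
By Lem.~\ref{l:hk}(i),(ii), the first sum equals
\[
\bar v_s(a,\ell+cs)+O_*(\ell^{-1/2}t^{-1})=P_{\ell+2cs}(0)+O_*(t^{-5/4})=P_{2ct}(0)+O_*(t^{-5/4}).
\]
The second sum is $O_*(t^{-1}\ell^{-1})$ by Lem.~\ref{l:stat}(i) and Lem.~\ref{l:hk}(ii). By \eqref{diss} and \eqref{l2}, the average of the last term over $s$ is at most $C\ell\tau^{-1}|v_{t-\tau}|^2\preceq t^{-5/4}$. Hence $|v_t|^2\le P_{2ct}(0)+O_*(t^{-5/4})$.

The sum in the statement equals $|v_t|^2-2\bar v_t(a,ct)+\sum_yP_{ct}(y-a)^2$. By Lem.~\ref{l:hk}(i) and Lem.~\ref{l:stat}(ii), both $\bar v_t(a,ct)$ and the last sum are $P_{2ct}(0)+O_*(t^{-3/2})$.
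\end{proof}

\subsection{The optimal error}

\begin{prop}\label{p:opt}
For $t\ge1$,
\[
\max_{x\in\X_0\cap I_a,\ y\in\X_t\cap I_b}\bigl|\EE[U_{0,t}(x,y)\mid\X_0,\X_t]-P_{ct}(a-b)\bigr|\preceq t^{-1}P_t(a-b).
\]
\end{prop}

\begin{proof}
For $0\le\alpha<1$, let $(\mathrm H_\alpha)$ be the statement that, for all $t\ge1$ and all $a,b$,
\[
\max_{x\in\X_0\cap I_a,\ y\in\X_t\cap I_b}|U_{0,t}(x,y)-P_{ct}(a-b)|\preceq t^{-\alpha}P_t(a-b).
\]
Lem.~\ref{l:hk}(ii) and \eqref{max} give $(\mathrm H_0)$. This settles all our claims for bounded times. So we work at time $2t$ with $t\ge\max\{1,1/c\}$, and write $A=P_t(a-b)$.

\paragraph{Step 1: splitting at time $t$}
For $x\in\X_0\cap I_a$, $y\in\X_{2t}\cap I_b$ and $w\in\X_t$, put
\[
e(w)=U_{0,t}(x,w)-P_{ct}(w-a),\qquad e'(w)=U_{t,2t}(w,y)-P_{ct}(w-b).
\]
Then
\begin{align*}
U_{0,2t}(x,y)={}&\sum_wU_{0,t}(x,w)P_{ct}(w-b)+\sum_wP_{ct}(w-a)U_{t,2t}(w,y)\\
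&-\sum_wP_{ct}(w-a)P_{ct}(w-b)+\sum_we(w)e'(w).
\end{align*}
Apply Lem.~\ref{l:hk}(iii) with $\eta=ct$ to the first sum. The second sum is the first one for the reversed process $(\X_{2t-s})_s$, which has the same law. Apply Lem.~\ref{l:stat}(ii) to the third. By \eqref{max} we obtain, uniformly in $x$ and $y$,
\begin{equation}\label{split}
U_{0,2t}(x,y)=P_{2ct}(a-b)+M(x)+M'(y)+\sum_we(w)e'(w)+O_*(A/t).
\end{equation}
Here $M'$ is the analogue of $M$ for the reversed process. Every bound on $M$ or $e$ has a counterpart for $M'$ or $e'$.

\paragraph{Step 2: the martingales}
Let $h_s$ be the integrand of $M$. By Lem.~\ref{l:hk}(ii), for $s\le t$,
\[
|h_s|^2\preceq t^{-2}\sum_lP_{1+s}(a-l)^2P_t(l-b)^2\le\frac{CA^2}{t^2(1+s)}.
\]
To see the last inequality, note that $P_t(l-b)\le4A$ if $|a-b|\le t$ or $|l-b|\ge|a-b|/2$. In the remaining case $|l-a|\ge|a-b|/2>t/2$, so $P_{1+s}(a-l)\le CA$.

The Burkholder--Davis--Gundy inequality and Lem.~\ref{l:bis} now give
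\begin{equation}\label{mart}
M\preceq\frac{\sqrt{\log(2+t)}}t\,A,\qquad\EE[M\mid\X_0,\X_{2t}]\preceq\frac1{\sqrt t}\int_0^t\frac{A\dd s}{t\sqrt{1+s}}\le\frac{2A}t .
\end{equation}
By \eqref{max}, the same bounds hold for the maxima over $x$.

\paragraph{Step 3: proof of $(\mathrm H_{1/12})$}
Consider the points $w\in I_l$ with $|l-b|\ge|a-b|/2$. For these, $(\mathrm H_0)$ gives $\max|e'|\preceq A$ on $I_l$. By Cauchy--Schwarz and Lem.~\ref{l:first}, the intervals with $|l-a|\le L$ contribute $O_*(t^{-5/8}L^{1/2}A)$ to $\sum|ee'|$. By $(\mathrm H_0)$, those with $|l-a|>L$ contribute $O_*(tL^{-1}A)$. The choice $L=t^{13/12}$ makes both terms $O_*(t^{-1/12}A)$. The other intervals satisfy $|l-a|\ge|a-b|/2$ and are treated symmetrically. So \eqref{split} and \eqref{mart} give $(\mathrm H_{1/12})$.

\paragraph{Step 4: doubling the exponent}
Under $(\mathrm H_\alpha)$,
\[
\max_{x,y}\sum_w|e(w)e'(w)|\preceq t^{-2\alpha}\sum_lP_t(a-l)P_t(l-b)\le Ct^{-2\alpha}A .
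\]
By \eqref{split} and \eqref{mart}, $(\mathrm H_\alpha)$ therefore implies $(\mathrm H_{2\alpha})$ when $2\alpha<1$. Three applications give $(\mathrm H_{2/3})$, and then $\max_{x,y}\sum|ee'|\preceq t^{-4/3}A$. Take the conditional expectation of \eqref{split} given $(\X_0,\X_{2t})$ and use the second bound in \eqref{mart}.
\end{proof}

\section{Sharp curvature bound for infinite-particle systems}\label{s:inf}

\subsection{Infinite-volume limit}

\begin{thm}\label{t:ker}
For every $t>0$ there are random configurations $\X_0,\X_t$ of law $\mu$ and a random matrix $\Pi\ge0$ on $\X_0\times\X_t$, with row and column sums at most one, such that the following hold. Write $\EE_\gamma=\EE[\,\cdot\mid\X_0=\gamma]$. Then $\EE_\gamma G(\X_t)=T_tG(\gamma)$ for $G\in L^1(\mu)$, and
\begin{equation}\label{rep}
\nabla_xT_tu(\gamma)=\EE_\gamma\sum_{y\in\X_t}\Pi(x,y)\nabla_yu(\X_t),\qquad u\in\Dom .
\end{equation}
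If $t\ge1$, then for all $a,b$ and $q<\infty$,
\begin{equation}\label{Delta}
\|\Delta_{a,b}\|_q\le\frac Ct,\qquad\Delta_{a,b}:=\max_{x\in\X_0\cap I_a,\ y\in\X_t\cap I_b}\Bigl|\frac{\Pi(x,y)}{P_{ct}(x-y)}-1\Bigr| .
\end{equation}
\end{thm}

\begin{proof}
Take the processes of Lem.~\ref{l:appr} and put $\Pi^n=\EE[U_{0,t}\mid\X^n_0,\X^n_t]$. Label each configuration increasingly by $\Z$, with label $0$ for the first non-negative point. Then $\Pi^n$ lies in the compact space $[0,1]^{\Z\times\Z}$. Along a subsequence, $(\X_0^n,\X_t^n,\Pi^n)$ converges in law to some $(\X_0,\X_t,\Pi)$.

The laws of $\X_0^n$ and $\X_t^n$ are at most $2\mu$. By Lusin's theorem, the convergence therefore persists after Borel maps are applied to these two coordinates. Now \eqref{Delta} follows from Prop.~\ref{p:opt} and Fatou's lemma. The law of $(\X_0,\X_t)$ is identified by Lem.~\ref{l:appr}(iii).

The forms $(h,g)\mapsto\EE\sum_{x,y}h(\X^n_0,x)\Pi^n(x,y)g(\X^n_t,y)$ on $\HH\times\HH$ have norm at most $2$. They converge to the corresponding form for $\Pi$ when $h$ and $g$ are bounded and supported on finitely many labels. By density they converge for all $h,g$. Lem.~\ref{l:appr}(iii) then gives \eqref{rep}.
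\end{proof}

\subsection{Commutation formula}

\begin{proof}[Proof of Thm.~\ref{t:B}]
Let $p'=p/(p-1)$. By \eqref{rep} and H\"older's inequality, \eqref{comm} holds with
\[
\err_t(\gamma,x)^{p'}=\EE_\gamma\sum_yP_{ct}(x-y)\Bigl|\frac{\Pi(x,y)}{P_{ct}(x-y)}-1\Bigr|^{p'}.
\]
For $x\in I_a$ this is at most $C\,\EE_\gamma\sum_bP_t(a-b)\X_t(I_b)\Delta_{a,b}^{p'}$. So \eqref{Delta} gives $[\![\err_t]\!]_q\le C/t$.

For the optimality, let $\err_t$ be any function satisfying \eqref{comm}. Take $u=f_L^*$ with $f_L(y)=y\chi(y/L)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $f_L'\to1$ boundedly as $L\to\infty$. By \eqref{rep}, $\lim_L\nabla_xT_tu\le1$. With $\varrho(x)=T_t[\rho_{ct}(x)]$, the inequality \eqref{comm} gives $(\varrho(x)-1)_+\le\err_t\,\varrho(x)^{1/p}$. Hence
\begin{equation}\label{low}
\err_t(\gamma,x)\ge\tfrac12\min\{1,(\varrho(x)-1)_+\}.
\end{equation}

Let $F=\rho_{ct}(0)-1$ and let $t$ be large. By Lem.~\ref{l:loc}, $\|F\|_2\ge C^{-1}/t$ and $\|F\|_4\le C/t$. A cut-off shows that $F\in\Dom$ and $\E(F)=\frac12\int(P_{ct}')^2\le Ct^{-3}$. Jensen's inequality for the spectral measure of $F$ gives
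\[
\|T_tF\|_2\ge\|F\|_2\exp\bigl(-t\E(F)/\|F\|_2^2\bigr)\ge C^{-1}/t .
\]
Also, $T_tF=\varrho(0)-1$ has mean zero and $\|T_tF\|_4\le C/t$. By the Paley--Zygmund argument, there is $\delta>0$ independent of $t$ with $\mu(\varrho(0)-1\ge\delta/t)\ge\delta$.

Fix $L_0$ with $\mu(\gamma(B_{L_0})=0)\le\delta/4$. Cauchy's estimate and Lem.~\ref{l:loc} give $\|\rho_{ct}'(y)\|_1\le Ct^{-2}$. So $\sup_{B_{L_0}}|\varrho-\varrho(0)|$ has $L^1$ norm $O(L_0t^{-2})$. By \eqref{low}, for large $t$, with probability at least $\delta/2$ some $x\in\gamma\cap B_{L_0}$ has $\err_t(\gamma,x)\ge\delta/(4t)$. Thus $\liminf_tt[\![\err_t]\!]_1>0$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:C}]
Part (a) is Jensen's inequality in \eqref{rep}, since the row and column sums of $\Pi$ are at most one. Part (b) follows from \eqref{comm} with $p=2$ and $1+\err_t'=(\varrho(x)^{1/2}+\err_t)^2$, using Lem.~\ref{l:stat}(i). For (c), apply Cauchy--Schwarz in \eqref{rep} with $\Lambda'_{r,t}=\EE_\gamma\sum_x\sum_{y\in B_r}\Pi(x,y)^2$. By \eqref{Delta}, its $L^q$ norm is at most $C\sum_a\sum_{|b|\le r+1}P_t(a-b)^2\le Cr/t$.
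\end{proof}

\subsection{The optimal constant at large times}
The function $\Lambda_{r,t}$ is non-decreasing in $r$. It is non-increasing in $t$, since \eqref{BE} gives
\[
\Gamma_r(T_{t+s}u)\le\Lambda_{r,t}T_t\Gamma(T_su)\le\Lambda_{r,t}T_{t+s}\Gamma(u).
\]
By \eqref{rep} and Cauchy--Schwarz,
\begin{equation}\label{up}
\Lambda_{r,t}(\gamma)\le\sup\bigl\{\EE_\gamma|v\Pi|^2:\ v\in\ell^2(\gamma\cap B_r),\ |v|=1\bigr\}.
\end{equation}
In the other direction, for every $g\in L^2(\R)$ and $\mu$-a.e.\ $\gamma$,
\begin{equation}\label{down}
\sum_{x\in\gamma\cap B_r}\Bigl(\EE_\gamma\sum_y\Pi(x,y)g(y)\Bigr)^2\le\Lambda_{r,t}(\gamma)\,\EE_\gamma\sum_yg(y)^2 .
\end{equation}
For $g=f'$ with $f\in C_c^\infty(\R)$, this is \eqref{Lambda} with $u=f^*$. Such $g$ are dense in $L^2(\R)$, and both sides are continuous from $L^2(\R)$ to $L^1(\mu)$.

\begin{proof}[Proof of Thm.~\ref{t:A}(a) and (c)]
By monotonicity in $t$ and Lem.~\ref{l:lambda}(i), it suffices to treat large integers $t$. For $x\in\gamma\cap I_a$ and $x'\in\gamma\cap I_{a'}$, define
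\begin{gather*}
G_0(x,x')=\EE_\gamma\sum_yP_{ct}(y-a)P_{ct}(y-a'),\qquad G_1(x,x')=\EE_\gamma\sum_y\Pi(x,y)P_{ct}(y-a'),\\
G_2(x,x')=\EE_\gamma\sum_y\Pi(x,y)\Pi(x',y).
\end{gather*}
By \eqref{Delta} and Lem.~\ref{l:stat}(i),(ii), the maximum of $|G_i(x,x')/P_{2ct}(x-x')-1|$ over $x\in I_a$ and $x'\in I_{a'}$ has $L^q$ norm at most $C/t$. Take a union bound over $|a|,|a'|\le t^2+1$, choose $q$ large and apply the Borel--Cantelli lemma. For a.e.\ $\gamma$ we get
\[
G_i(x,x')=\bigl(1+O(t^{-1+\delta})\bigr)P_{2ct}(x-x'),\qquad x,x'\in\gamma\cap B_{t^2},\quad i=0,1,2 .
\]

Let $r\le t^2$. We may assume $\gamma(B_r)\ge1$, as otherwise both sides in (a) vanish. Restrict the matrices to $\gamma\cap B_r$. Let $\nu$ be the norm of $(P_{2ct}(x-x'))$, and let $v\ge0$ be its unit Perron vector. By \eqref{up}, $\Lambda_{r,t}\le\|G_2\|\le(1+O(t^{-1+\delta}))\nu$.

Outside one null set, \eqref{down} holds for all finite rational combinations of the functions $P_{ct}(\cdot-a)$, and hence for all finite real ones. Taking $g=\sum_{x'}v(x')P_{ct}(\cdot-\lfloor x'\rfloor)$ gives $|G_1v|^2\le\Lambda_{r,t}\langle v,G_0v\rangle$. So $\Lambda_{r,t}\ge(1-O(t^{-1+\delta}))\nu$. By \eqref{disc} and Lem.~\ref{l:lambda}(ii),
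\[
\nu=\bigl(1+O(t^{-1+\delta})\bigr)\frac{\gamma(B_r)}{2r}\lambda\Bigl(\frac r{2ct}\Bigr).
\]
As $2c=\pi\beta$, this proves (a) for $r\le t^2$.

For $r\ge t^2$, we have $\frac{\gamma(B_r)}{2r}\lambda(r/2ct)=1+O(1/t)$ by \eqref{disc} and Lem.~\ref{l:lambda}(i). Also $1\ge\Lambda_{r,t}\ge\Lambda_{t^2,t}\ge1-O(t^{-1+\delta})$. This completes the proof of (a).

For (c), note that $\sup_r\Lambda_{r,t}\ge\Lambda_{s^2,s}$ for $s\ge t$, and that $\Lambda_{s^2,s}\to1$ by (a). On the other hand, $\BE(K,\infty)$ implies $\Lambda_{r,t}\le e^{-2Kt}$ for all $r$.
\end{proof}

\subsection{The curvature of a large window}

\begin{proof}[Proof of Thm.~\ref{t:A}(b)]
Put $\vartheta=\pi\beta t/r$ and $Y=(1-\Lambda_{r,t})/\vartheta\ge0$. Since $\vartheta\to0$, we must show that $Y\to\lambda_1$ in probability. If $t\ge r^{2/3}$, this follows from (a) with $\delta<1/2$, together with \eqref{disc} and Lem.~\ref{l:lambda}(i). So assume $t\le r^{2/3}$, and fix $\zeta>0$.

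\paragraph{Lower bound on $Y$}
Choose $\sigma\ge1$ with $\sigma(1-\lambda(\sigma))\ge\lambda_1-\zeta$. Then choose $\delta\in(0,1)$ with $\sigma(3\delta+2\sqrt{2\sigma\delta})\le\zeta$. Put $\ell=r/\sigma$ and $B'=B_{r+2r^{3/4}}$. For the process of Lem.~\ref{l:appr}, call a time $s\le t$ \emph{good} if
\begin{itemize}
\item $\X_s(B')\le3r$, and $|\rho_\ell-1|\le\delta$ on $B'$ for the configuration $\X_s$;
\item $\|(P_\ell(y-y'))_{y,y'\in\X_s\cap B'}\|\le\lambda(\sigma)+\delta$;
\item $\sum_{y\notin B'}U_{0,s}(x,y)\le\delta$ for all $x\in\X_0\cap B_r$.
\end{itemize}
The first two conditions hold with probability tending to one as $r\to\infty$, by Lem.~\ref{l:stat}, \eqref{disc} and Lem.~\ref{l:lambda}. For the third, \eqref{tail} with $L=r^{3/4}$ and \eqref{max} give the bound $O_*(r^{-1/12})$ on each of the $O(r)$ intervals $I_a$, and a union bound applies. These estimates are uniform in $s$. So the proportion $\chi$ of times in $[0,t]$ that are not good satisfies $\lim_r\limsup_n\EE\chi=0$.

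Let $v$ be any unit vector supported on $\X_0\cap B_r$, and put $v_s=vU_{0,s}$. Split $v_s=v'+v''$ into its parts inside and outside $B'$. At a good time, Cauchy--Schwarz and the bound on column sums give $|v''|^2\le\delta$. The block of $(P_\ell(y-y'))$ with $y\in B'$ and $y'\notin B'$ has row sums at most $2$ and column sums at most $\sigma$. By Schur's test its norm is at most $\sqrt{2\sigma}$. Expand the squares in \eqref{poin} and discard non-negative terms:
\begin{align*}
\frac\ell{2\pi}Q_s&\ge\sum_yv'(y)^2\rho_\ell(y)-(\lambda(\sigma)+\delta)|v'|^2-2\sqrt{2\sigma}\,|v'||v''|\\
&\ge(1-\lambda(\sigma))|v_s|^2-3\delta-2\sqrt{2\sigma\delta}.
\end{align*}
Thus $\frac\beta2Q_s\ge\frac{\pi\beta}r(\lambda_1|v_s|^2-2\zeta)$ at good times. By \eqref{diss}, $|v_t|^2\le1-\vartheta(1-\chi)\lambda_1|v_t|^2+2\vartheta\zeta$. For small $\vartheta$ this gives
\[
\|1_{B_r}U_{0,t}\|^2\le1-\vartheta(\lambda_1-3\zeta)+\vartheta\lambda_1\chi .
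\]
The squared operator norm is convex and lower semicontinuous in the entries. By Jensen's inequality and Fatou's lemma,
\[
\EE\bigl(\|1_{B_r}\Pi\|^2-1+\vartheta(\lambda_1-3\zeta)\bigr)_+\le\vartheta\lambda_1\limsup_n\EE\chi .
\]
By \eqref{up}, $\int(\lambda_1-3\zeta-Y)_+\dd\mu\to0$. As $\zeta$ is arbitrary, $(\lambda_1-Y)_+\to0$ in $L^1(\mu)$.

\paragraph{Upper bound on $Y$}
Take $g_0\in C_c^\infty((-1,1))$ with $\|g_0\|_{L^2}=1$ and $\langle g_0,|D|g_0\rangle\le\lambda_1+\zeta$. Put $g=g_0(\cdot/r)$ and
\[
S=\sum_{x\in\gamma}g(x)^2,\qquad H=\EE_\gamma\sum_{x,y}g(x)\Pi(x,y)g(y).
\]
By \eqref{down} and Cauchy--Schwarz, $2H\le\Lambda_{r,t}S+T_tS$. Hence
\begin{equation}\label{SH}
\int(1-\Lambda_{r,t})S\dd\mu\le2\int(S-H)\dd\mu .
\end{equation}

On each fibre of Section~\ref{s:fin}, the operators $h\mapsto\EE[U_{0,s}h(X_s)\mid X_0]$ form a contraction semigroup on $L^2(w_\e\mu_n^\xi;\R^k)$. It is self-adjoint by time reversal. By Lem.~\ref{l:ito}, its generator maps $(g(x_j))_j$ to $((\LL g+R)(x_j))_j$, which is square integrable thanks to the weight $w_\e$. The spectral theorem and $1-e^{-s}\le s$ give
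\[
\EE\sum_xg(x)^2-\EE\sum_{x,y}g(x)U_{0,t}(x,y)g(y)\le-t\,\EE\sum_yg(y)(\LL g+R)(y).
\]
For large $n$ we have $\omega_n=0$, so the term with $R$ tends to zero by \eqref{R} and Lem.~\ref{l:appr}(ii). Letting $n\to\infty$, we get
\begin{equation}\label{SH2}
\int(S-H)\dd\mu\le-t\int\sum_yg(y)\LL g(y)\dd\mu .
\end{equation}

Let $\gamma_r=r^{-1}\sum_{x\in\gamma}\delta_{x/r}$, and let $\psi(x,y)=g_0[x,y,y]+g_0'(y)x/(1+x^2)$. The function $\psi$ is continuous, and it is $O((1+x^2)^{-1})$ for $|y|\le1$. By scaling,
\[
\sum_yg\,\LL g=\int g_0(y)\Bigl(\frac{2-\beta}{4r}g_0''(y)+\frac\beta2\int\psi(x,y)\gamma_r(\mathrm dx)-\frac\beta2g_0'(y)\Re m(\ii r)\Bigr)\gamma_r(\mathrm dy).
\]
By \eqref{disc}, $\gamma_r$ converges vaguely to Lebesgue measure almost surely. Moreover, $\int(1+x^2)^{-1}\dd\gamma_r=\Im m(\ii r)$, and $m(\ii r)\to\ii\pi$ in every $L^q$. The last display is bounded by $C_{g_0}(1+|m(\ii r)|)^2$, which justifies \eqref{SH2} and gives uniform integrability. Since $\int\psi(x,y)\dd x=-\pi|D|g_0(y)$, its expectation tends to $-c\langle g_0,|D|g_0\rangle$.

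Now \eqref{SH}, \eqref{SH2} and $2c=\pi\beta$ give $\limsup_r\int Y(S/r)\dd\mu\le\lambda_1+\zeta$. We have $S/r\to1$ in $L^1(\mu)$. Together with the lower bound on $Y$, this yields
\[
\limsup_r\int(Y-\lambda_1)_+\,\frac Sr\dd\mu\le\zeta .
\]
As $\zeta$ is arbitrary, $Y\to\lambda_1$ in probability.
\end{proof}

\appendix
\section{Proof of the local law}

We prove Lem.~\ref{l:loc} by the loop equation method of \cite{BMP22}, applied on the circle.

Let $x_1,\dots,x_N\in\R/N\Z$ have density proportional to $\prod_{i<j}|\sin(\pi(x_i-x_j)/N)|^\beta$. The periodic configuration $\gamma_N$ that they define has intensity one and converges in law to $\mu$. Let $\eta=\Im z$ and $N\ge2\pi\eta$. Put $g(x)=\frac\pi N\cot\frac{\pi x}N$, $g_i=g(x_i-z)$ and $g_i'=g'(x_i-z)$. The Stieltjes transform of $\gamma_N$ is $m_N(z)=\sum_ig_i$, and
\[
|g_i|\le\frac\pi N\coth\frac{\pi\eta}N\le\frac2\eta,\qquad|m_N'|\le\sum_i|g_i'|\le\frac{\Im m_N}\eta .
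\]
The addition formula for the cotangent gives
\[
\sum_{i<j}g(x_i-x_j)(g_i-g_j)=-\tfrac12(m_N^2+\pi^2)+\tfrac12m_N' .
\]
The density belongs to $W^{1,1}$ for every $\beta>0$. Integration by parts therefore shows that, for smooth $F$,
\begin{equation}\label{loop}
\frac\beta2\EE[(m_N^2+\pi^2)F]=\Bigl(\frac\beta2-1\Bigr)\EE[m_N'F]+\EE\sum_ig_i\partial_iF .
\end{equation}

Let $w=m_N-\ii\pi$, and take $F=\bar w|w|^{2q-2}/(m_N+\ii\pi)$ with $q\in\mathbb N$. Since $|m_N+\ii\pi|\ge\max\{\Im m_N,|w|\}$, we have $|\partial_iF|\le2q|g_i'||w|^{2q-2}/\Im m_N$. Hence
\[
\frac\beta2\EE|w|^{2q}\le\frac{|2-\beta|}{2\eta}\EE|w|^{2q-1}+\frac{4q}{\eta^2}\EE|w|^{2q-2}.
\]
By H\"older's inequality, $\|w\|_{2q}\le C_\beta\sqrt q/\eta$. Cauchy's estimate then gives $\|m_N'\|_2\le C/\eta^2$.

Next take $F=\bar w$ in \eqref{loop}. As $N\to\infty$,
\[
\EE\sum_ig_i\overline{g_i'}\longrightarrow-\int_\R\frac{\mathrm dx}{(x-z)(x-\bar z)^2}=\frac{\pi\ii}{2\eta^2}.
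\]
Since $m_N^2+\pi^2=w^2+2\pi\ii w$, we get $\EE|w|^2=(2\beta\eta^2)^{-1}+O(\eta^{-3})$ for large $N$. The function $\EE w^2$ is holomorphic in $z$, does not depend on $\Re z$, and vanishes as $\eta\to\infty$. So it is zero, and $\EE(\Im w)^2=\frac12\EE|w|^2$.

It remains to let $N\to\infty$. If $f$ is continuous and $O(x^{-2})$, then $\sum_{x\in\gamma_N}f(x)$ converges in law, because all the intensities equal one. This applies to $\Im m_N(z)$ and to $m_N(z)-m_N(z')$. It gives the variance formula, and the bounds
\[
\|\Im m(z)-\pi\|_q\le\frac{C_\beta\sqrt q}\eta,\qquad\|m(z)-m(\ii\eta')\|_q\le C_\beta\sqrt q\Bigl(\frac1\eta+\frac1{\eta'}\Bigr).
\]
Almost surely $\sum_x1/x$ converges, so Abel summation gives
\[
\Re m(\ii\eta')=\sum_x\frac1x\cdot\frac{x^2}{x^2+\eta'^2}\longrightarrow0\qquad\text{as }\eta'\to\infty .
\]
Hence $m(\ii\eta')\to\ii\pi$ in probability, and Fatou's lemma completes the proof.\qed

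\begin{thebibliography}{DHLM21}

\bibitem[AS26]{AS26} T.~Assiotis and K.~Suzuki. $\mathsf{Sine}_\beta$ is tail trivial. arXiv:2610.10849, 2026.

\bibitem[B\'E85]{BE85} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.\ 1123. Springer, 1985.

\bibitem[Bis84]{Bis84} J.-M.~Bismut. \emph{Large Deviations and the Malliavin Calculus}. Birkh\"auser, 1984.

\bibitem[Bou22]{Bou22} P.~Bourgade. Extreme gaps between eigenvalues of Wigner matrices. \emph{J. Eur. Math. Soc.}, 24, 2022. arXiv:1812.10376.

\bibitem[BEYY16]{BEYY16} P.~Bourgade, L.~Erd\H os, H.-T.~Yau and J.~Yin. Fixed energy universality for generalized Wigner matrices. \emph{Comm. Pure Appl. Math.}, 69, 2016.

\bibitem[BH26]{BH26} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617, 2026.

\bibitem[BMP22]{BMP22} P.~Bourgade, K.~Mody and M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.}, 390, 2022.

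\bibitem[BSZ26]{BSZ26} P.~Bourgade, M.~Sodin and O.~Zeitouni. The Paley--Wiener excess and a local law for the $\mathrm{Sine}_\beta$ process. arXiv:2611.12602, 2026.

\bibitem[DHLM21]{DHLM21} D.~Dereudre, A.~Hardy, T.~Lebl\'e and M.~Ma\"ida. DLR equations and rigidity for the Sine-beta process. \emph{Comm. Pure Appl. Math.}, 74:172--222, 2021.

\bibitem[EY15]{EY15} L.~Erd\H os and H.-T.~Yau. Gap universality of generalized Wigner and $\beta$-ensembles. \emph{J. Eur. Math. Soc.}, 17, 2015.

\bibitem[HS94]{HS94} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.}, 74, 1994.

\bibitem[KS09]{KS09} R.~Killip and M.~Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.}, 146:361--399, 2009.

\bibitem[KKMS10]{KKMS10} T.~Kulczycki, M.~Kwa\'snicki, J.~Ma{\l}ecki and A.~St\'os. Spectral properties of the Cauchy process on half-line and interval. \emph{Proc. London Math. Soc.}, 101, 2010.

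\bibitem[LSY19]{LSY19} B.~Landon, P.~Sosoe and H.-T.~Yau. Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.}, 346, 2019.

\bibitem[LX25]{LX25} B.~Landon and T.~Xian. Edge homogenization of Dyson Brownian motion and applications. arXiv:2509.14192, 2025.

\bibitem[Spo87]{Spo87} H.~Spohn. Interacting Brownian particles: a study of Dyson's model. In \emph{Hydrodynamic Behavior and Interacting Particle Systems}, 151--179. Springer, 1987.

\bibitem[Suz24]{Suz24} K.~Suzuki. The infinite Dyson Brownian motion with $\beta=2$ does not have a spectral gap. \emph{Bull. London Math. Soc.}, doi:10.1112/blms.13204.

\bibitem[Suz25a]{Suz25} K.~Suzuki. Curvature bound of Dyson Brownian motion. \emph{Comm. Math. Phys.}, 406, 2025. arXiv:2301.00262.

\bibitem[Suz25b]{Suz25b} K.~Suzuki. Infinite interacting Brownian motions and EVI gradient flows. arXiv:2509.06869, 2025.

\bibitem[ST25]{ST25} K.~Suzuki and K.~Tashiro. A phase transition in the Bakry--\'Emery gradient estimate for Dyson Brownian motion. arXiv:2506.04424, 2025.

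\bibitem[VV09]{VV09} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.}, 177:463--508, 2009.

\bibitem[Wid61]{Wid61} H.~Widom. Extreme eigenvalues of translation kernels. \emph{Trans. Amer. Math. Soc.}, 100:252--262, 1961.

\end{thebibliography}
\end{document}
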